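\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}
\title[Representations of Hecke algebras]{Explicit Irreducible Representations of the Hecke Algebras of Complex Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ram and Taylor constructed the irreducible representations of the Iwahori-Hecke algebra of type $F_4$ from those of a parabolic subalgebra and the character table of the Weyl group. We give an inductive construction of this kind for the generic Hecke algebras of complex reflection groups. One formula turns an irreducible representation of the group into a representation of the Hecke algebra whose entries are rational functions in roots of the parameters. In particular it applies to all the irreducible representations of $G_{29}$, $G_{31}$, $G_{32}$, $G_{33}$ and $G_{34}$.
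\end{abstract}
\maketitle

\section{Introduction}

Young's seminormal representations were carried over to the Iwahori-Hecke algebras of classical type by Hoefsmit \cite{Ho}. Ram \cite{Ra} proposed a method for all Weyl groups, and Ram and Taylor \cite{RT} completed it in type $F_4$. Matrix models are now known for all finite Coxeter groups, mostly as $W$-graphs (see \cite{AL}, \cite{GP}, \cite{GM}), and for the complex reflection groups $G(r,e,n)$ \cite{AK}, \cite{Ar}. Malle and Michel \cite{MM} computed models for all complex reflection groups of rank at most three. This leaves the groups
\[
G_{29},\quad G_{31},\quad G_{32},\quad G_{33},\quad G_{34},
\]
and, as far as we know, no construction of rational matrices covering all their irreducible representations has been published.

A representation of a reflection group can always be deformed to a representation of its Hecke algebra by power series. One may take the monodromy of the Knizhnik-Zamolodchikov connection \cite{BMR}, or solve the defining relations order by order \cite{MM}. In general the series are not rational functions, and the problem is to find a basis in which they are. In this paper we shall write down such a basis.

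\begin{thm}\label{thm:main}
Let $W$ be an irreducible complex reflection group, not of type $H_4$ or $E_8$, and let $\rho$ be an irreducible matrix representation of $W$. Formula {\rm(\ref{eqn:formula})} defines an irreducible representation of the generic Hecke algebra of $W$. Its entries are rational functions in roots of the parameters. They are well defined when all the parameters are equal to $1$, and there they give $\rho$. Every irreducible representation of the Hecke algebra is obtained in this way.
\end{thm}

The representations can be put in seminormal form by an explicit conjugation (Proposition \ref{prop:semi}). In types $H_4$ and $E_8$, where $W$-graphs are available, we prove the same result only after adjoining at most one square root.

The basis is generated from a single vector, as in Parker's standard basis method \cite{Pa}, so what is needed is a rational operator of rank one. In type $F_4$ there is one because restriction to $B_3$ is multiplicity free. In general the multiplicities in the restrictions to parabolic subgroups need not even be coprime. We replace the parabolic subgroup fixing a line by the larger group which \emph{stabilizes} the line. The extra generator deforms because a power of it is controlled by full twists; this device is used for traces in \cite{BM} and \cite{RT}. We show that the multiplicities for these larger groups are coprime, and then obtain an operator of rank one by a matrix form of B\'ezout's identity.

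The result falls short of \cite{RT} in two respects. We obtain a formula and an exact procedure for evaluating it, but we do not tabulate the matrices. Also, we use more roots of the parameters than the smallest splitting field contains.

\section{Preliminaries}

Let $V$ be a Hermitian space of dimension $n$ and let $W\subseteq U(V)$ be a finite group generated by reflections. For a reflecting hyperplane $H=\ker\alpha_H$ let $e_H$ be the order of its pointwise stabilizer, and let $s_H$ be the generator of this group with determinant $\zeta_H=\exp(2\pi i/e_H)$. Let $V^\circ$ be the complement of the hyperplanes. An element $b$ of the braid group $BW=\pi_1(V^\circ/W,x_0)$ is represented by a path in $V^\circ$ from $x_0$ to $\bar bx_0$, where $\bar b\in W$.

Let $u_{H,j}$, $0\le j<e_H$, be indeterminates depending only on $j$ and on the $W$-orbit of $H$. The generic Hecke algebra $HW$ \cite{BMR} is the quotient of the group algebra of $BW$ over $\C[u_{H,j}^{\pm1}]$ by the relations
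\[
\prod_{j=0}^{e_H-1}(T-\zeta_H^j u_{H,j})=0,
\]
where $T$ is any braided reflection with $\bar T=s_H$. The Hecke algebra of a parabolic subgroup is always taken with the parameters inherited from $W$. We shall use the following notations.

\begin{enumerate}
\item[(a)] $K$ is the union of the fields $\C(u_{H,j}^{1/N})$, $N\ge 1$. We put $u_{H,j}^{1/N}=\exp(h_{H,j}/N)$ and view the elements of $K$ as meromorphic functions of $h=(h_{H,j})$.
\item[(b)] $\hO=\C[[h]]$, and $\cO=K\cap\hO$ is the local ring of those elements of $K$ which are defined at $h=0$. The sign $\equiv$ denotes equality at $h=0$.
\item[(c)] A \emph{lift} of $\rho\colon W\to GL_d(\C)$ is a representation $M$ of $HW$ by $d\times d$ matrices over $\hO$ such that $M(b)\equiv\rho(\bar b)$ for $b\in BW$. It is \emph{rational} if its entries are in $\cO$.
\item[(d)] For a line $L\subseteq V$, $N_L$ is the stabilizer of $L$ in $W$ and $W_L$ is its pointwise stabilizer. By Steinberg's theorem $W_L$ is a reflection group. The quotient $N_L/W_L$ is cyclic.
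\item[(e)] For an irreducible character $\chi$ of $W$,
\[
m(\chi)=\gcd\{\langle\chi,\psi\rangle_{N_L} : L \text{ a line},\ \psi \text{ an irreducible character of } N_L\}.
\]
\end{enumerate}

We shall need four known facts.

\medskip\noindent
FACT 1. \cite{Et} The algebra $HW$ is free of rank $|W|$, and it specializes to $\C W$ when all $u_{H,j}=1$.

Thus $\hO HW$ is a direct sum of matrix algebras over $\hO$. If a rational lift $\varphi^\mu$ of each irreducible representation $\mu$ of $W$ is given, then by Nakayama's lemma $\bigoplus\varphi^\mu$ is an isomorphism from $\cO HW$ to $\bigoplus\Mat_{d_\mu}(\cO)$. We write $e^\mu_{kl}\in\cO HW$ for the corresponding matrix units and $z_\mu=\sum_k e^\mu_{kk}$. If $M$ and $M'$ are lifts of the same representation, not necessarily irreducible, then
\begin{equation}\label{eqn:S}
S=\sum_{\mu,k}M(e^\mu_{k1})M'(e^\mu_{1k})
\quad\text{satisfies}\quad S\equiv\Id\quad\text{and}\quad S^{-1}MS=M'.
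\end{equation}
Indeed both $M(e^\mu_{kl})S$ and $SM'(e^\mu_{kl})$ are equal to $M(e^\mu_{k1})M'(e^\mu_{1l})$.

\medskip\noindent
FACT 2. \cite{Ma} The algebra $KHW$ is split semisimple.

A lift $M$ of an irreducible representation is absolutely irreducible. Hence $M=CRC^{-1}$, where $R$ has entries in $K$ and $C$ is an invertible matrix over the field of fractions of $\hO$. We use only the existence of $R$ and $C$.

\medskip\noindent
FACT 3. \cite[\S4]{BMR} Let $\varepsilon_{H,j}$ be the projection onto the $\zeta_H^j$-eigenspace of $\rho(s_H)$. The form
\[
\Omega=\frac1{2\pi i}\sum_{H,j}e_H\,h_{H,j}\,\varepsilon_{H,j}\,\frac{d\alpha_H}{\alpha_H}
\]
is integrable, and the series of iterated integrals
\begin{equation}\label{eqn:KZ}
M(b)=\Bigl(\Id+\int_b\Omega+\int_b\Omega\,\Omega+\cdots\Bigr)\rho(\bar b)
\end{equation}
is a lift of $\rho$ whose entries are entire functions of $h$.

\medskip\noindent
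FACT 4. \cite{BM}, \cite{BMR} Let $D_W\in BW$ be the full twist, given by the loop $\theta\mapsto e^{2\pi i\theta}x_0$. It is central. If $\rho$ is irreducible with character $\chi$, then $D_W$ acts in every lift of $\rho$ by the scalar
\[
c(\chi)=\prod_{H,j}u_{H,j}^{\,e_H\rank(\varepsilon_{H,j})/\chi(1)},
\]
where $H$ runs over all the reflecting hyperplanes. This monomial is read off from the character table.

\section{Rational representations}

We construct the representations by induction on the rank. In this section $W$ has no nonzero fixed vector, and we \emph{assume that rational lifts $\varphi^\mu$ of the irreducible representations of the proper parabolic subgroups are already known}. Fix an irreducible representation $\rho$ of $W$, of dimension $d$ and with character $\chi$. Let $M$ be any lift of $\rho$, for example (\ref{eqn:KZ}).

\subsection{Deforming the stabilizer of a line}

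Let $L$ be a line and let $\psi$ be an irreducible character of $N_L$. Choose an irreducible constituent $\mu$ of its restriction to $W_L$ and let $N$ be the inertia group of $\mu$ in $N_L$. Since $N_L/W_L$ is cyclic, Clifford theory gives an extension $\tilde\mu$ of $\mu$ to $N$ such that $\psi$ is the character of $\Ind_N^{N_L}\tilde\mu$. Put $s=|N/W_L|$.

Let $Y$ be the complement in $L^\perp$ of the reflecting hyperplanes of $W_L$, and let $X=(L\setminus0)\times Y$. The group $N$ acts freely on $X$. Put $B'=\pi_1(X/N)$. The projection to $(L\setminus 0)/N$ is a fibration with fibre $Y/W_L$, so there is an exact sequence
\[
1\longrightarrow BW_L\longrightarrow B'\longrightarrow\Z\longrightarrow1 .
\]
Choose $g\in B'$ mapping to $1\in\Z$. The loop $\theta\mapsto(e^{2\pi i\theta}z,y)$ in $X$ defines a central element $t$ of $B'$ which maps to $s\in\Z$. Therefore
\[
g^s=t\,b_0\qquad\text{for some } b_0\in BW_L .
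\]
For small $\epsilon$ the subset of $X$ where $|y|<\epsilon|z|$ lies in $V^\circ$, and its inclusion in $X$ is an equivariant homotopy equivalence. After joining base points by a path in $V^\circ$ we obtain a homomorphism $B'\to BW$ lying over $N\subseteq W$. It induces a homomorphism $HW_L\to HW$, and we denote elements and their images by the same letters. Rotating $z$ and $y$ together shows that
\begin{equation}\label{eqn:twist}
t\,D_{W_L}=D_W\qquad\text{in } BW.
\end{equation}
Conjugation by $g$ permutes the braided reflections of $BW_L$ and preserves their parameters. So it induces an automorphism of $HW_L$.

\begin{lemma}\label{lemma:J}
There is a unique invertible matrix $J$ over $\cO$ such that
\[
J\varphi^\mu(b)J^{-1}=\varphi^\mu(gbg^{-1})\ \ (b\in BW_L),\qquad
J^s=\varphi^\mu(b_0),\qquad J\equiv\tilde\mu(\bar g).
\]
\end{lemma}

\begin{proof}
The first condition determines $J$ up to a scalar, the second up to an $s$th root of unity, and the third fixes that root.

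For existence, take the form $\Omega$ of Fact 3 for $W_L$ and $\mu$, and pull it back to $X$. It is $N$-equivariant with respect to $\tilde\mu$. So (\ref{eqn:KZ}), with $\tilde\mu$ in place of $\rho$, defines a representation $\tilde M$ of $B'$ with entire entries. Its restriction to $BW_L$ is a lift of $\mu$, and $\tilde M(t)=\Id$ because $\Omega$ does not involve $z$. Let $S$ be the matrix (\ref{eqn:S}) for the lifts $\tilde M$ and $\varphi^\mu$. Then $J=S^{-1}\tilde M(g)S$ satisfies the three conditions. Its entries are in $\hO$ and are meromorphic on the whole $h$-space. We must show that they are in $K$.

The first condition is a system of linear equations over $K$ with a one dimensional space of solutions. Thus $J=fJ_0$, where $J_0$ has entries in $K$ and $f$ is meromorphic. By the second condition $f^s\in K$. Choose a root $v$ of $u$ such that
\[
f^s=\gamma\,v^a\prod_i p_i(v)^{k_i},
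\]
where $\gamma\in\C^\times$, $v^a$ is a monomial, and the $p_i$ are pairwise nonproportional irreducible polynomials which are not monomials. The map $h\mapsto v$ is a surjective local biholomorphism onto the torus. So $k_i$ is the order of $f^s$ along a hypersurface in the $h$-space, and hence is divisible by $s$. It follows that $f$ is a constant multiple of $v^{a/s}\prod p_i^{k_i/s}$, which lies in $K$.
\end{proof}

Note that $J$ is computed by solving linear equations and extracting an exact root. The monodromy was needed only to prove that the root exists in $K$.

Let $x\in z_\mu\cO HW_L$ be the element with $\varphi^\mu(x)=J^{-1}$, and define elements of $\cO HW$ by
\begin{equation}\label{eqn:E}
y=\Bigl(\frac{c(\mu)}{c(\chi)}\Bigr)^{1/s}x\,g,
\qquad
E_{L,\psi}=e^\mu_{11}\,\frac{y+y^2+\cdots+y^s}{s}.
\end{equation}
Here the $s$th root is the monomial with value $1$ at $h=0$.

\begin{prop}\label{prop:E}
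The matrix $M(E_{L,\psi})$ is an idempotent of rank $\langle\chi,\psi\rangle_{N_L}$.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:J}, conjugation by $g$ preserves the block $z_\mu\cO HW_L$ and acts on it as conjugation by $J$. Hence $g$ commutes with $x$, and $xg$ commutes with $HW_L$. Also $x^sb_0=z_\mu$, so that $(xg)^s=z_\mu t$. By (\ref{eqn:twist}) and Fact 4,
\[
M(z_\mu t)=c(\chi)c(\mu)^{-1}M(z_\mu).
\]
Thus $M(y)^s=M(z_\mu)$. Since $yz_\mu=y$, the two factors of $E_{L,\psi}$ act as commuting idempotents.

The rank of an idempotent matrix over $\hO$ may be computed at $h=0$. The $\mu$-isotypic part of $\rho$ is a sum of representations $\tilde\mu\otimes\eta$ of $N$, where $\eta$ is a character of $N/W_L$. On $\tilde\mu\otimes\eta$ the element $y$ acts by $\eta(\bar g)$, and $\bar g$ generates $N/W_L$. So the second factor is the projection onto the $\tilde\mu$-isotypic part, and $e^\mu_{11}$ has rank one on each copy of $\tilde\mu$. The rank is therefore $\langle\chi,\tilde\mu\rangle_N=\langle\chi,\psi\rangle_{N_L}$.
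\end{proof}

\subsection{Computing an idempotent of rank $m(\chi)$}

By Proposition \ref{prop:E} and B\'ezout's identity there are lists $E_1,\dots,E_p$ and $F_1,\dots,F_q$ of elements of the form (\ref{eqn:E}), with repetitions allowed, such that
\[
\sum_i\rank M(E_i)-\sum_j\rank M(F_j)=m(\chi).
\]
The choice of the lists depends only on the branching rules. Put $E=\diag(E_1,\dots,E_p)$ and $F=\diag(F_1,\dots,F_q)$. We apply representations to matrices entry by entry, and we also write $\rho$ for the value of $M$ at $h=0$.

Since $\rho$ maps $\C BW$ onto $\Mat_d(\C)$, and $\rank\rho(E)\ge\rank\rho(F)$, there are a $q\times p$ matrix $a$ and a $p\times q$ matrix $a'$ over $\C BW$ such that $\rho(FaEa'F)=\rho(F)$. Finding them is linear algebra in the representation of the finite group. Put $A=FaE$ and $A'=Ea'F$, and define
\begin{equation}\label{eqn:Pi}
\Pi(M)=M(E)-M(A')\,M(AA'+1-F)^{-1}\,M(A).
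\end{equation}
If $q=0$ this means $\Pi(M)=M(E)$.

\begin{lemma}\label{lemma:Pi}
The matrix $\Pi(M)$ is an idempotent over $\hO$ of rank $m(\chi)$.
\end{lemma}

\begin{proof}
We omit $M$ from the notation. The matrix $U=AA'+1-F$ satisfies $U\equiv\Id$, so it is invertible over $\hO$. It commutes with $F$ and $UF=AA'$. Hence $U^{-1}AA'=F$, and $A'U^{-1}A$ is an idempotent with the same trace as $F$. It is unchanged on multiplying by $E$ on either side, and the lemma follows.
\end{proof}

\subsection{Determining the matrices}

Suppose that $m(\chi)=1$. Choose $\xi\in\C^{pd}$ with $\Pi(\rho)\xi\ne0$. For $1\le k\le d$ choose a $1\times p$ matrix $x_k$ over $\C BW$ such that $\rho(x_k)\Pi(\rho)\xi$ is the $k$th standard basis vector of $\C^d$. Define
\begin{equation}\label{eqn:formula}
\varphi(b)=P^{-1}M(b)P,\qquad
P=\bigl(\,M(x_1)\Pi(M)\xi\ \big|\ \cdots\ \big|\ M(x_d)\Pi(M)\xi\,\bigr).
\end{equation}

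\begin{prop}\label{prop:formula}
If $m(\chi)=1$ then $\varphi$ is a rational lift of $\rho$, and it does not depend on the choice of the lift $M$. In general the construction gives a lift of $\rho$ over an extension of $K$ of degree at most $m(\chi)$.
\end{prop}

\begin{proof}
Since $P\equiv\Id$, the representation $\varphi$ is a lift of $\rho$. Write $M=CRC^{-1}$ as in Fact 2, and let $C_p=\diag(C,\dots,C)$ with $p$ blocks. The entries of $E,F,A,A'$ lie in $KHW$. So (\ref{eqn:Pi}) defines a matrix $\Pi(R)$ over $K$, and
\[
\Pi(M)=C_p\,\Pi(R)\,C_p^{-1}.
\]
By Lemma \ref{lemma:Pi} the image of $\Pi(R)$ is spanned by one vector $\eta\in K^{pd}$. Hence $\Pi(M)\xi=\lambda C_p\eta$ for a nonzero scalar $\lambda$, and
\[
P=\lambda\,CP_0,\qquad P_0=\bigl(\,R(x_1)\eta\ \big|\ \cdots\ \big|\ R(x_d)\eta\,\bigr).
\]
Both $\lambda$ and $C$ cancel in (\ref{eqn:formula}), leaving $\varphi=P_0^{-1}RP_0$. The entries of $\varphi$ therefore lie in $K\cap\hO=\cO$. All lifts of $\rho$ are conjugate, so the same $R$ and $P_0$ serve for every $M$.

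Now let $m=m(\chi)$ be arbitrary. Choose a $p\times p$ matrix $z$ over $\C BW$ such that $\Pi(\rho)\rho(z)\Pi(\rho)$ has $m$ distinct eigenvalues on the image of $\Pi(\rho)$. The characteristic polynomial of $\Pi(M)M(z)\Pi(M)$ on the image of $\Pi(M)$ has coefficients in $\cO$, since it can also be computed with $R$. By Hensel's lemma it has $m$ roots in $\hO$, distinct at $h=0$. Let $\kappa$ be one of them. Replace $\Pi$ by its product with the spectral projection for $\kappa$. The result has rank one, and the argument above applies over $K(\kappa)$.
\end{proof}

\begin{prop}\label{prop:semi}
Let $\varphi$ be a rational lift of $\rho$. Suppose that the restriction of $\rho$ to a proper parabolic subgroup $W'$ is equal to the value at $h=0$ of $\varphi'=\varphi^{\mu^{(1)}}\oplus\cdots\oplus\varphi^{\mu^{(\ell)}}$. Put
\[
S=\sum_{\mu,k}\varphi(e^\mu_{k1})\varphi'(e^\mu_{1k}),
\]
where the $e^\mu_{kl}$ are the matrix units of $\cO HW'$. Then $S^{-1}\varphi S$ is a rational lift of $\rho$ in seminormal form, that is, its restriction to $HW'$ is equal to $\varphi'$.
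\end{prop}

\begin{proof}
This is (\ref{eqn:S}) for $W'$, and here $S$ has entries in $\cO$.
\end{proof}

Because (\ref{eqn:formula}) is independent of $M$, it can be evaluated without integrals, by the Hensel lifting and Pad\'e approximation used in \cite{MM}. Make all the choices above over the algebraic numbers, and fix a finite presentation of $HW$. If $M$ is known through degree $k$ in $h$, its terms of degree $k+1$ satisfy a system of linear equations. The system is solvable because $\hO HW$ is a sum of matrix algebras, and \emph{any} solution may be taken. This gives the Taylor series of $\varphi$ to any order. A quotient of two polynomials of degree at most $\delta$ in the $u_{H,j}^{1/N}$, with denominator nonzero at $h=0$, is determined by its Taylor series through degree $2\delta$, again by linear equations. One runs through the pairs $(N,\delta)$ until the reconstructed matrices satisfy the defining relations. When $m(\chi)=1$, Proposition \ref{prop:formula} guarantees that this happens.

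\section{Branching rules}

It remains to determine $m(\chi)$. If $G\subseteq W$ stabilizes a line, then $m(\chi)$ divides every multiplicity in the restriction of $\chi$ to $G$. Every cyclic subgroup stabilizes a line, and so
\begin{equation}\label{eqn:value}
\chi(w)/m(\chi)\quad\text{is an algebraic integer for all } w\in W.
\end{equation}
For example, $G_{12}\cong GL_2(3)$ has a character of degree $4$ which vanishes on reflections. All its multiplicities on proper parabolic subgroups are even. But its value on an element of order $3$ is $1$, and therefore $m(\chi)=1$.

\subsection{A bound in terms of the rank}

The following argument stratifies projective space by stabilizers, as in Symonds' form of Brauer induction \cite{Sy}.

\begin{prop}\label{prop:euler}
The integer $m(\chi)^2$ divides $n=\dim V$.
\end{prop}

\begin{proof}
Let $G$ run over representatives of the conjugacy classes of the groups $N_L$. Let $\mathbb P_G\subseteq\mathbb P(V)$ be the constructible set of lines whose stabilizer is conjugate to $G$, and let $a_G\in\Z$ be the Euler characteristic of $\mathbb P_G/W$. For $w\in W$, every fibre of $\mathbb P_G^w\to\mathbb P_G/W$ has $(\Ind_G^W1)(w)$ points. On the other hand $\mathbb P(V)^w$ is the disjoint union of the projective spaces of the eigenspaces of $w$, and so its Euler characteristic is $n$. Hence
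\[
n\cdot1_W=\sum_G a_G\Ind_G^W1 .
\]
Taking the inner product with $\chi\bar\chi$ gives
\[
n=\sum_G a_G\,\langle\chi,\chi\rangle_G=\sum_G a_G\sum_\psi\langle\chi,\psi\rangle_G^2,
\]
and every term on the right is divisible by $m(\chi)^2$.
\end{proof}

For $n=2$ the last identity is the numerical condition for rigidity in the sense of Katz \cite{Ka}.

\subsection{The groups $G(r,e,n)$}

\begin{lemma}\label{lemma:imp}
If $W$ is a symmetric group or $W=G(r,e,n)$, then $m(\chi)=1$ for all $\chi$.
\end{lemma}

\begin{proof}
The subgroup $S_{n}$ of $S_{n+1}$ fixes a line, and restriction to it is multiplicity free. For $W=G(r,e,n)$ let $G=G(r,1,n)$ and let $G'=G(r,1,n-1)\times\Z/r$ be the stabilizer in $G$ of the last coordinate line. The irreducible characters $\chi^\lambda$ of $G$ are indexed by $r$-tuples of partitions of total size $n$. The restriction of $\chi^\lambda$ to $G'$ is the multiplicity free sum of the characters $\psi^{\nu,i}$, where $\nu$ is obtained by removing a box from the $i$th component of $\lambda$.

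Since $G/W$ is cyclic, $\Ind_W^G\chi$ is a sum of distinct $\chi^\lambda$, and the tuples $\lambda$ which occur are cyclic shifts of one another. Let $\psi=\psi^{\nu,i}$ occur in the restriction of one of them. It occurs in no other, because two tuples which have the same multiset of components and agree outside position $i$ are equal. Now $G=WG'$, so Mackey's formula gives
\[
\langle\chi,\psi\rangle_{W\cap G'}=\langle\Ind_W^G\chi,\psi\rangle_{G'}=1 .\qedhere
\]
\end{proof}

\subsection{The groups $G_{29}$, $G_{31}$ and $G_{32}$}

These groups have rank $4$. By Proposition \ref{prop:euler} it is enough to find one odd multiplicity or, by (\ref{eqn:value}), one value of $\chi$ which is not divisible by $2$.

\begin{lemma}\label{lemma:32}
If $W=G_{32}$ then $m(\chi)=1$ for all $\chi$.
\end{lemma}

\begin{proof}
We have $G_{32}\cong\Z/3\times Sp_4(3)$ and $Sp_4(3)=2.U_4(2)$. In the character table of this group \cite{At}, the characters of degree prime to $5$ have value $\pm1$ on elements of order $5$, and those of degree prime to $3$ have a root of unity as value on elements of order $9$. The remaining characters of even degree have degree $30$ or $60$, and each of them has a value of odd norm on some element of order $3$.
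\end{proof}

\begin{lemma}\label{lemma:31}
If $W=G_{29}$ or $W=G_{31}$ then $m(\chi)=1$ for all $\chi$.
\end{lemma}

\begin{proof}
We recall the structure of $G_{29}\subset G_{31}$; see \cite{LT}. Both groups contain the normal subgroup $Q=4\circ2^{1+4}$, which is irreducible on $V$, and $G_{31}/Q\cong Sp_4(2)$, $G_{29}/Q\cong S_5$. There are $15$ maximal abelian subgroups of $Q$. Each has four eigenlines, permuted transitively by $Q$, and these $60$ lines are the root lines of $G_{31}$. Identify $Sp_4(2)$ with $S_6$ so that the $15$ subgroups are permuted like the pairs in $\{1,\dots,6\}$. Since $G_{29}$ has $40$ root lines, its image is intransitive on pairs, and we may take it to be the stabilizer of $6$.

Let $Q_0$ be the maximal abelian subgroup corresponding to $\{5,6\}$ and let $L$ be one of its eigenlines. Then $N_L\cap Q=Q_0$, and $G=N_L/Q_0$ is the stabilizer of $\{5,6\}$ in $W/Q$. Thus $G=S_4\times S_2$ for $G_{31}$ and $G=S_4$ for $G_{29}$. In both cases restriction from $W/Q$ to $G$ is multiplicity free.

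The irreducible representations of $Q$ are $V$, $V^*$ and $32$ linear characters. If $\chi$ lies over $1$, $V$ or $V^*$, then it is the character of $\lambda$, $V\otimes\lambda$ or $V^*\otimes\lambda$, with $\lambda$ an irreducible representation of $W/Q$. The part on which $Q_0$ acts trivially, as on $L$, or as on $L^*$, respectively, is the restriction of $\lambda$ to $G$ twisted by a linear character of $N_L$. It is multiplicity free, so $m(\chi)=1$.

The other $31$ linear characters form three orbits, of sizes $15$, $6$ and $10$. They occur with multiplicity one in $V\otimes V^*$, $\Lambda^2V$ and $S^2V$, respectively. In particular each of them extends to its stabilizer in $W$, and the extension can be taken of $2$-power order. The group $S_6$ permutes the first orbit like the partitions of $\{1,\dots,6\}$ into three pairs, the second by its exceptional action on six points, and the third like the partitions into two triples. By Clifford theory $\chi$ corresponds to one of these orbits and to an irreducible character $\lambda$ of a point stabilizer in $W/Q$. On elements of odd order $\chi$ agrees with the character of $W/Q$ induced from $\lambda$. This gives the following odd values, each taken on a suitable element of the stated order.
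\[
\begin{array}{|c|c|c|c|c|c|}
\hline
W&\text{orbit}&\text{stabilizer}&\lambda(1)&\text{order}&\text{value}\\ \hline
G_{31}&15&S_2\wr S_3&1,3&1&15,45\\
&&&2&3&-3\\
&6&S_5&1,4,6&5&\pm1\\
&&&5&3&-3\\
&10&S_3\wr S_2&1,4&3&1\\ \hline
G_{29}&15&D_8&1&1&15\\
&6&5{:}4&1,4&5&\pm1\\
&10&S_3\times S_2&1,2&3&\pm1\\ \hline
\end{array}
\]
Here $D_8$ is the dihedral group of order $8$. Two characters are missing from the table, both with $\lambda(1)=2$.

The first belongs to $G_{29}$ and the orbit of size $15$. Three characters in this orbit are trivial on $Q_0$, and $G=S_4$ permutes them transitively. So the $Q_0$-fixed part of $\chi$ is induced from the two dimensional irreducible representation of $D_8$. It is the sum of the two distinct three dimensional irreducible representations of $S_4$.

The second belongs to $G_{31}$ and the orbit of size $10$. Four characters in this orbit restrict to $Q_0$ as $L^{\otimes2}$ does. They are permuted transitively by $G=S_4\times S_2$, with stabilizer $S_3\times S_2$. The restriction of $\lambda$ to this stabilizer is $(\mathrm{sgn}\otimes1)+(1\otimes\mathrm{sgn})$. After twisting by $L^{\otimes-2}$, the corresponding part of $\chi$ is therefore induced to $S_4\times S_2$ from a sum of two linear characters of $S_3\times S_2$ which differ on $S_2$. It is multiplicity free.
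\end{proof}

\section{Representations for the irreducible reflection groups}

We now prove Theorem \ref{thm:main}. By the Shephard-Todd classification the irreducible groups are those in the following table.
\[
\begin{array}{|l|c|l|}
\hline
W&m(\chi)&\text{reason}\\ \hline
S_{n+1},\ G(r,e,n)&1&\text{Lemma \ref{lemma:imp}}\\
G_4,\dots,G_{22}&1&\text{Proposition \ref{prop:euler}, } n=2\\
G_{23},\dots,G_{27}&1&\text{Proposition \ref{prop:euler}, } n=3\\
G_{28}=F_4&1&\text{branching to } B_3 \text{ \cite{RT}}\\
G_{29},\ G_{31}&1&\text{Lemma \ref{lemma:31}}\\
G_{32}&1&\text{Lemma \ref{lemma:32}}\\
G_{33}&1&\text{Proposition \ref{prop:euler}, } n=5\\
G_{34},\ G_{35}=E_6&1&\text{Proposition \ref{prop:euler}, } n=6\\
G_{36}=E_7&1&\text{Proposition \ref{prop:euler}, } n=7\\ \hline
G_{30}=H_4,\ G_{37}=E_8&\le2&\text{Proposition \ref{prop:euler}, } n=4,8\\ \hline
\end{array}
\]

No proper parabolic subgroup of an irreducible group has a factor of type $H_4$ or $E_8$. By induction on the rank, starting from the trivial group, the construction gives rational lifts for the irreducible factors of every proper parabolic subgroup of $W$. Tensor products of these give rational lifts for the subgroup itself. They remain rational lifts when parameters are identified, because their entries are defined at $h=0$. So the assumption of Section 3 holds, and Proposition \ref{prop:formula} applies to every irreducible $\rho$. It gives a rational lift when $m(\chi)=1$, and a lift over an extension of degree at most $2$ in the last row of the table.

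These lifts are absolutely irreducible and pairwise inequivalent, because this is so at $h=0$. The squares of their dimensions add up to $|W|$. By Fact 1 they are all the irreducible representations of the Hecke algebra. \qed

\end{document}
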